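\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\newcommand{\dx}[1]{\,\mathrm{d}#1}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lemmaA}{Lemma A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Compressible mixtures with a full viscosity matrix in 1D]{Global well-posedness for a multi-velocity compressible mixture with a full viscosity matrix in one dimension}
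\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a mixture of viscous compressible fluids in which every constituent has its own velocity and its own pressure. The constituents are coupled at the highest order through a symmetric viscosity matrix. Large strong solutions were known to be global only for diagonal or triangular matrices. We prove global existence and uniqueness, with vacuum allowed, for binary mixtures with any symmetric positive definite matrix, and for any number of constituents under a dominance condition. The adiabatic exponents may have any common value $\gamma>1$, or differ within an explicit range. We then show that positive densities stay uniformly away from vacuum and relax exponentially fast to equilibrium. The proofs adapt a cancellation between pressure terms that D\k{e}biec and Schmidtchen used to obtain BV-estimates for a two-species tumour model.
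\end{abstract}

\maketitle

\section{Introduction}

Fluids that occupy the same region and move through one another are commonly described by giving each constituent its own density and velocity, cf.~\cite{RT95}. The subject of this paper is the barotropic model
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\pt\rho_i+\px(\rho_iu_i)&=0,\\
\pt(\rho_iu_i)+\px(\rho_iu_i^2)+\px p_i&=\sum_{j=1}^N\nu_{ij}\,\px^2u_j+J_i,
\end{aligned}
\right.
\end{equation}
where $\rho_i$ and $u_i$ are the density and the velocity of the constituent $i=1,\dots,N$. The pressures and the drag forces are
\[
p_i=K_i\rho_i^{\gamma_i},\qquad J_i=\sum_{j=1}^Na_{ij}(u_j-u_i).
\]
The \emph{viscosity matrix} $\nu=(\nu_{ij})$ is symmetric and positive definite. Its off-diagonal entries model viscous friction between different constituents.

For a single fluid, global solvability for large data goes back to Kanel' \cite{Kan68} and to Kazhikhov and Shelukhin \cite{KS77}. Mixtures with a diagonal viscosity matrix were treated by Kazhikhov and Petrov \cite{KP78}, and their long-time behaviour by Zlotnik \cite{Zlo95}. In the survey \cite{MP16}, Mamontov and Prokudin named the global existence of smooth solutions for non-diagonal matrices as the next goal of the one-dimensional theory. They later gave two partial answers. Full matrices can be handled if the model is changed so that all constituents are advected by the average velocity and share one pressure \cite{MP17}. The original model is globally solvable for two constituents if the matrix is triangular \cite{MP20}, and this is the closest result to ours. The same two restrictions occur in their work on weak solutions in three dimensions, cf.~\cite{KMP12,MP18}. As observed in \cite{MP16}, physical arguments require $\nu$ to be symmetric, and a symmetric triangular matrix is diagonal. To our knowledge, the global existence of large strong solutions to \eqref{eq:system} with a symmetric non-diagonal matrix has remained open, even for two fluids with the same pressure law. We solve this problem for binary mixtures whose exponents are equal or not too far apart, and for a class of mixtures with more constituents.

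The difficulty lies in the pointwise bounds on the densities. The classical argument integrates the stress along particle paths. For a full matrix, the stress of the constituent $j$ must be integrated along the paths of the constituent $i$. This produces the term $\rho_ju_j(u_j-u_i)$, which the energy does not control. Moreover, each density is driven by all the pressures, so the constituents cannot be treated one after another.

Our starting point is an idea of D\k{e}biec and Schmidtchen \cite{DS20}, who studied two cell populations moving according to Brinkman's law. They use that law to express the derivative of the velocity through the pressure and a smoother quantity, and they add up the total variations of the densities. The pressure gradients cannot be estimated one at a time, but they cancel in the sum because the pressure is monotone. In our setting the smoother quantity is the \emph{effective viscous flux}. Let $\bar\rho_i$ be the mean of $\rho_i$, let $\bar p_i:=K_i\bar\rho_i^{\gamma_i}$, and set $A:=\nu^{-1}$. We define
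\begin{equation}\label{eq:flux}
F:=\nu\,\px u-(p-\bar p),\qquad\text{so that}\qquad \px u=A(p-\bar p+F).
\end{equation}
The pressures and the logarithmic gradients $q_i:=\px\log\rho_i$ then satisfy
\begin{align}
\pt p_i+u_i\px p_i&=-\gamma_ip_i\sum_jA_{ij}\,(p_j-\bar p_j+F_j),\label{eq:pressure}\\
\pt q_i+\px(u_iq_i)&=-\sum_jA_{ij}\,(\px p_j+\px F_j).\label{eq:q}
\end{align}
With suitable constant weights, the diagonal pressure terms absorb all the others. We use this in \eqref{eq:pressure} to control the largest pressure, and in \eqref{eq:q} to control the total variation.

Two features distinguish the problem from \cite{DS20}. First, there is no common velocity, so the total density, which is essential there, has no closed equation. The logarithms and the weights take its place. Second, $F$ is not a convolution of the pressure and has to be estimated together with it. For this we combine an energy identity for the flux, of the type introduced by Hoff \cite{Hof95} and Desjardins \cite{Des97}, with a power of the largest pressure in one Lyapunov functional.

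\medskip

Section~\ref{sec:prelim} contains the assumptions and the main results. Local existence and uniqueness are proved in Section~\ref{sec:local}. In Section~\ref{sec:apriori} we bound the densities from above, uniformly in time, and Section~\ref{sec:BV} is concerned with the BV-estimate, which excludes vacuum. The proofs are completed in Section~\ref{sec:global}. Section~\ref{sec:examples} illustrates the range of the assumptions.

\section{Preliminaries and Statement of the Main Results}\label{sec:prelim}

We pose \eqref{eq:system} on $I=(0,1)$ with the boundary conditions
\[
u_i(t,0)=u_i(t,1)=0,
\]
and with initial data satisfying
\begin{equation}\label{eq:data}
\rho_{i,0}\geq0,\qquad\sqrt{\rho_{i,0}}\in H^1(I),\qquad u_{i,0}\in H^1_0(I).
\end{equation}
The coefficients are constant, with $K_i>0$, $\gamma_i>1$ and $a_{ij}=a_{ji}\geq0$. The matrix $\nu$ is symmetric and positive definite. Throughout, we make two further assumptions. The first is that there exist weights $c_1,\dots,c_N>0$ such that
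\begin{equation}\label{eq:A1}\tag{A1}
\theta:=\min_i\Big(A_{ii}c_i-\sum_{j\neq i}\abs{A_{ij}}c_j\Big)>0.
\end{equation}
\emph{For $N=2$ this holds for every symmetric positive definite $\nu$}, as one sees by taking $c_1=\sqrt{A_{22}}$ and $c_2=\sqrt{A_{11}}$. The second assumption concerns $\gamma_-:=\min_i\gamma_i$ and $\gamma_+:=\max_i\gamma_i$:
\begin{equation}\label{eq:A2}\tag{A2}
\frac2{\gamma_-}<1+\frac1{\gamma_+}.
\end{equation}
\emph{It holds whenever the exponents coincide}, and also whenever $\gamma_-\geq2$.

A symbol without an index denotes the vector of all $N$ components. We write $\norm{\cdot}_m$ for the norm of $L^m(I)$, and integrals without limits are taken over $I$. Set $r_i:=\sqrt{\rho_i}$. A \emph{strong solution} on $[0,T]$ is a pair $(\rho,u)$ with
\begin{gather*}
r_i\in L^\infty(0,T;H^1),\qquad\pt r_i\in L^\infty(0,T;L^2),\\
u_i\in L^\infty(0,T;H_0^1)\cap L^2(0,T;H^2),\qquad\pt(r_iu_i)\in L^2(0,T;L^2),
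\end{gather*}
which satisfies \eqref{eq:system} almost everywhere, and for which $r_i$ and $r_iu_i$ take their initial values. The solution is \emph{positive} if all $\rho_i>0$ on $[0,T]\times\bar I$. In that case $\pt u_i\in L^2(0,T;L^2)$ and $u_i\in C([0,T];H^1_0)$.

\begin{theorem}[Global Existence and Uniqueness]\label{thm:global}
Assume \eqref{eq:A1} and \eqref{eq:A2}. For all data satisfying \eqref{eq:data} and all $T>0$, system \eqref{eq:system} has exactly one strong solution on $[0,T]$. For almost every $t>0$,
\[
\norm{\rho(t)}_\infty+\norm{u(t)}_{H^1}\leq C,
\]
where $C$ depends only on the coefficients and on a bound for $\norm{\rho_0}_\infty+\norm{u_0}_{H^1}$.
\end{theorem}

No smallness or compatibility condition is imposed. In particular, the constituents may initially occupy disjoint regions.

\begin{theorem}[Absence of Vacuum and Relaxation to Equilibrium]\label{thm:decay}
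Assume in addition that all $\rho_{i,0}>0$ on $\bar I$. Then, for all $t\geq0$,
\begin{equation}\label{eq:decay}
C^{-1}\leq\rho_i(t,\cdot)\leq C,\qquad
\norm{\rho(t)-\bar\rho}_{BV}+\norm{u(t)}_{H^1}\leq Ce^{-\alpha t},
\end{equation}
and $\norm{\px\rho(t)}_2\leq C(1+\norm{\px\rho_0}_2)e^{-\alpha t}$. The constants $C,\alpha>0$ depend only on the coefficients and on a bound for $\norm{\log\rho_0}_{BV}+\norm{u_0}_{H^1}$.
\end{theorem}

Here $\norm{\cdot}_{BV}$ is the sum of the $L^1$-norm and the total variation. Because the constants involve only this norm of the densities, jumps can be admitted as well.

\begin{corollary}[Discontinuous Densities]\label{cor:BV}
Assume \eqref{eq:A1} and \eqref{eq:A2}, and let $\log\rho_{i,0}\in BV(I)$ and $u_{i,0}\in H^1_0(I)$. Then \eqref{eq:system} has a global distributional solution with these data which satisfies \eqref{eq:decay}.
\end{corollary}

\section{Local Existence and Uniqueness of Solutions}\label{sec:local}

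The facts that we need about the continuity equation are collected in Lemma~A in the Appendix. We often use that $\norm{v}_\infty\leq\norm{\px v}_1$ and $\norm{\px v}_\infty\leq\norm{\px^2v}_1$ for $v\in H^2\cap H^1_0$.

\begin{lemma}[Local Existence]\label{lem:local}
If $\norm{\log\rho_0}_{H^1}+\norm{u_0}_{H^1}\leq R$, then a positive strong solution exists on $[0,T]$, where $T>0$ depends only on $R$ and the coefficients.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of $\R^N$-valued functions $v$, vanishing on $\partial I$, with
\[
[v]^2:=\sup_{0\leq t\leq T}\norm{\px v}_2^2+\int_0^T\big(\norm{\px^2v}_2^2+\norm{\pt v}_2^2\big)\dx t\leq M.
\]
This set is convex, and it is compact in $L^2(0,T;H^1)$ by the Aubin--Lions lemma. Suppose that $TM\leq1$. Given $v\in\mathcal K$, let $\rho_i$ solve the continuity equation with velocity $v_i$ and datum $\rho_{i,0}$. Since $\int_0^T\norm{\px^2v}_2\dx t\leq1$, Lemma~A with $k=0$ gives $\norm{\log\rho(t)}_{H^1}\leq C(R)$. Next, we solve the linear problem
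\[
\rho_i\pt u_i-\sum_j\nu_{ij}\px^2u_j=f_i:=-\rho_iv_i\px v_i-\px p_i+\sum_ja_{ij}(v_j-v_i),
\]
with the given initial and boundary values. Multiplication by $\pt u_i$ and summation control $\px u$ and $\pt u$, because $\nu$ is symmetric. The equation then controls $\px^2u$. This estimate gives uniqueness and, by Galerkin's method, existence. As $\norm f_2\leq C(R)(1+M)$, it reads
\[
[u]^2\leq C_0(R)\big(1+T(1+M)^2\big).
\]
With $M=2C_0$ and $T=(1+M)^{-2}$, the map $v\mapsto u$ sends $\mathcal K$ into itself.

If $v^n\to v$ in $\mathcal K$, the densities $\rho^n$ are bounded in $L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;L^2)$ and hence are uniformly convergent along subsequences. We may thus pass to the limit in both linear problems. Their solutions are unique, so the map is continuous. Schauder's theorem provides a fixed point.
\end{proof}

\begin{lemma}[Uniqueness]\label{lem:unique}
Two strong solutions with the same initial data coincide.
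\end{lemma}

\begin{proof}
Let $(\rho,u)$ and $(\tilde\rho,\tilde u)$ be the two solutions. In this proof, constants may depend on their norms, and we omit the index when a formula concerns a single constituent. The derivatives of $r$ vanish almost everywhere on $\{r=0\}$, so the continuity equation gives
\begin{equation}\label{eq:r}
\pt r+u\px r+\tfrac12r\px u=0.
\end{equation}
It follows that
\[
\pt(\rho u)+\px(\rho u^2)=rg,\qquad g:=\pt(ru)-u\pt r+ru\px u\in L^2(0,T;L^2).
\]
Set $v:=u-\tilde u$, $\delta:=r-\tilde r$ and $\omega:=r\tilde r$. A direct computation shows that
\begin{equation}\label{eq:inertia}
rg-\tilde r\tilde g=\pt(\omega v)-v\pt\omega+\omega\,(u\px v+v\px\tilde u)+\delta\,(g+\tilde g).
\end{equation}
Both $\omega$ and $\omega v$ belong to $H^1(0,T;L^2)$, and $v$ is bounded. With subscripts denoting two different times, we have
\[
\omega_1v_1^2-\omega_0v_0^2=(\omega_1v_1-\omega_0v_0)(v_1+v_0)-(\omega_1-\omega_0)v_1v_0 .
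\]
Passing to the limit in the difference quotients therefore justifies the chain rule
\[
\int\big(\pt(\omega v)-v\pt\omega\big)v\dx x=\frac12\ddt\int\omega v^2\dx x-\frac12\int v^2\pt\omega\dx x.
\]

Let $\mathcal N:=\sum_i\int(\omega_iv_i^2+\delta_i^2)\dx x$. We have $\abs{\pt\omega}\leq(r+\tilde r)(\abs{\pt r}+\abs{\pt\tilde r})$ and $r+\tilde r\leq2\sqrt\omega+\abs\delta$. Hence
\[
\Big|\int v^2\pt\omega\dx x\Big|\leq C\norm v_\infty\norm{(r+\tilde r)v}_2\leq C\mathcal N^{1/2}\norm{\px v}_2.
\]
After multiplication by $v$ and integration, the last two terms of \eqref{eq:inertia} are bounded by $C(1+\norm{g+\tilde g}_2)\mathcal N^{1/2}\norm{\px v}_2$. Moreover, $\abs{p-\tilde p}\leq C\abs\delta$, and \eqref{eq:r} yields
\[
\frac12\ddt\int\delta^2\dx x=-\int\delta\big(v\px\tilde r+\tfrac12\tilde r\px v\big)\dx x\leq C\mathcal N^{1/2}\norm{\px v}_2.
\]
We now subtract the momentum equations, test with $v_i$ and sum over $i$. The drag term has a favourable sign, and we obtain
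\[
\mathcal N'+c\norm{\px v}_2^2\leq C\big(1+\norm{g+\tilde g}_2^2\big)\mathcal N
\]
with $c>0$. The function $\omega v$ is continuous in time with values in $L^2$ and vanishes initially, so $\mathcal N(0+)=0$. Gronwall's lemma gives $\mathcal N=0$, and then $\px v=0$.
\end{proof}

\section{A Priori Estimates}\label{sec:apriori}

In this section and the next, $(\rho,u)$ is a positive strong solution on $[0,T]$. Constants never depend on $T$. Up to and including Lemma~\ref{lem:upper}, they depend only on the coefficients and on a bound for $\norm{\rho_0}_\infty+\norm{u_0}_{H^1}$.

Let $\dot u_i:=\pt u_i+u_i\px u_i$. The momentum equations take the form
\begin{equation}\label{eq:Fx}
\px F_i=\rho_i\dot u_i-J_i.
\end{equation}
We shall work with the quantities
\[
G:=\norm{\px u}_2^2,\qquad D^2:=\sum_i\int\rho_i\dot u_i^2\dx x,\qquad
P:=\max\Big\{1,\ \max_i\frac{\norm{p_i}_\infty}{c_i}\Big\},
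\]
and with the energy
\[
E:=\sum_i\int\Big(\frac12\rho_iu_i^2+h_i\Big)\dx x,\qquad
h_i:=\frac{p_i-\bar p_i-K_i\gamma_i\bar\rho_i^{\gamma_i-1}(\rho_i-\bar\rho_i)}{\gamma_i-1}\geq0.
\]
The means $\bar\rho_i$ are conserved, and
\begin{equation}\label{eq:pt}
\pt p_i+\px(u_ip_i)+(\gamma_i-1)p_i\px u_i=0.
\end{equation}
Testing the momentum equations with $u_i$, we therefore find
\begin{equation}\label{eq:energy}
E'+\int\px u\cdot\nu\px u\dx x+\frac12\sum_{i,j}a_{ij}\norm{u_i-u_j}_2^2=0.
\end{equation}
In particular,
\begin{equation}\label{eq:basic}
\int(\rho_iu_i^2+p_i)\dx x\leq C,\qquad\int_0^TG\dx t\leq C,\qquad
\norm{p_i}_2^2\leq CP,\qquad\norm{\rho_i}_\infty\leq CP^{1/\gamma_i}.
\end{equation}

The first lemma is a version, for several velocities, of the maximum principle for the pressure in Brinkman-type models, cf.~\cite{PV15,DS20}.

\begin{lemma}[Damping of the Largest Pressure]\label{lem:max}
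The function $P$ is absolutely continuous, and for almost every $t$,
\[
P'+\frac\theta2P^2\leq C\big(1+\norm F_\infty^2\big).
\]
\end{lemma}

\begin{proof}
Let $X_i$ be the flow of $u_i$, and set $\pi_i(t,y):=p_i(t,X_i(t,y))/c_i$. By Lemma~A, $\pi_i\in H^1(0,T;C(\bar I))$. Hence $P=\max\{1,\max_{i,y}\pi_i\}$ is absolutely continuous. For almost every $t$, the function $P$ is differentiable and each $\pi_i$ is differentiable in $C(\bar I)$, with $\pt\pi_i=-\gamma_i\pi_i\,\px u_i(t,X_i)$. Fix such a time.

If $P(t)=1$, then $P'(t)=0$ and there is nothing to prove. Otherwise $P(t)=\pi_i(t,y)$ for some $i$ and $y$. The non-negative function $P-\pi_i(\cdot,y)$ vanishes at $t$, so $P'(t)=\pt\pi_i(t,y)$. At the point $X_i(t,y)$ we have $p_i=c_iP$ and $0\leq p_j\leq c_jP$ for every $j$. By \eqref{eq:flux} and \eqref{eq:A1}, at this point
\[
\px u_i\geq\Big(A_{ii}c_i-\sum_{j\neq i}\abs{A_{ij}}c_j\Big)P-C(1+\norm F_\infty)\geq\theta P-C(1+\norm F_\infty).
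\]
Thus $P'\leq-\theta P^2+CP(1+\norm F_\infty)$, and Young's inequality concludes the proof.
\end{proof}

To estimate the flux, we introduce
\[
Y:=\frac12\int F\cdot AF\dx x+\frac14\sum_{i,j}a_{ij}\norm{u_i-u_j}_2^2.
\]
By \eqref{eq:flux} and \eqref{eq:basic},
\begin{equation}\label{eq:equiv}
\norm F_2^2\leq CY,\qquad Y\leq C(G+P),\qquad G\leq C(Y+P).
\end{equation}

\begin{lemma}[Energy Identity for the Flux]\label{lem:flux}
We have $Y'+D^2=T_1+T_2+T_3$, where
\begin{gather*}
T_1:=\sum_i\int\rho_i\dot u_i\,u_i\px u_i\dx x,\qquad
T_2:=-\sum_{i,j}A_{ij}\int\px F_i\,u_jp_j\dx x,\\
T_3:=\sum_{i,j}A_{ij}(\gamma_j-1)\int F_i\,p_j\px u_j\dx x.
\end{gather*}
\end{lemma}

\begin{proof}
Since $\nu$ is symmetric,
\[
F\cdot AF=\px u\cdot\nu\px u-2\px u\cdot(p-\bar p)+(p-\bar p)\cdot A(p-\bar p).
\]
For a positive strong solution, the integral of each term is absolutely continuous in time. Differentiating and integrating by parts, we get
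\[
\frac12\ddt\int F\cdot AF\dx x=-\int\pt u\cdot\px F\dx x-\int\pt p\cdot AF\dx x.
\]
By \eqref{eq:Fx} and the symmetry of $(a_{ij})$,
\[
-\int\pt u\cdot\px F\dx x=-D^2+T_1-\frac14\ddt\sum_{i,j}a_{ij}\norm{u_i-u_j}_2^2.
\]
By \eqref{eq:pt} and one more integration by parts, $-\int\pt p\cdot AF\dx x=T_2+T_3$.
\end{proof}

Neither of the last two lemmas gives a closed estimate. The next result shows that a suitable combination does.

\begin{lemma}[Upper Bound on the Densities]\label{lem:upper}
For all $t\in[0,T]$,
\[
P(t)+G(t)\leq C,\qquad\int_0^t\big(D^2+\norm{\px F}_2^2\big)\dx\tau\leq C(1+t).
\]
\end{lemma}

\begin{proof}
Define the exponents
\[
s:=1+\frac1{\gamma_-}-\frac1{\gamma_+}\geq1,\qquad\lambda:=2s-2+\frac1{\gamma_-}\geq s-1.
\]
Assumption \eqref{eq:A2} says precisely that $\lambda<s$. Recall also that $P\geq1$ and $\norm u_\infty^2\leq G$.

We first estimate the supremum of the flux. By \eqref{eq:Fx} and \eqref{eq:basic},
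\begin{equation}\label{eq:FxL2}
\norm{\px F}_2\leq C\big(P^{1/(2\gamma_-)}D+G^{1/2}\big).
\end{equation}
Together with \eqref{eq:equiv}, this gives
\[
\norm F_\infty^2\leq C\norm F_2\big(\norm F_2+\norm{\px F}_2\big)\leq C(G+P)+CP^{1/(2\gamma_-)}(G+P)^{1/2}D.
\]
Consequently, for every $\varepsilon>0$,
\begin{equation}\label{eq:Finfty}
P^{s-1}\norm F_\infty^2\leq\varepsilon D^2+C_\varepsilon P^\lambda(G+P).
\end{equation}

Next, we bound the three terms of Lemma~\ref{lem:flux}. The bound on the kinetic energy and \eqref{eq:flux} yield
\[
\abs{T_1}\leq CD\norm{\px u}_\infty\leq CD\big(\norm F_\infty+P\big).
\]
In $T_2$, the acceleration of one constituent is paired with the velocity of another. We exchange the two densities by means of the pointwise inequality
\[
\rho_ip_j^2\leq CP^{1/\gamma_i}P^{2-1/\gamma_j}\rho_j\leq CP^{s+1}\rho_j.
\]
Using \eqref{eq:Fx} and \eqref{eq:basic}, we obtain
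\[
\abs{T_2}\leq CD\sum_{i,j}\Big(\int\rho_ip_j^2u_j^2\dx x\Big)^{1/2}+C\norm u_\infty^2\norm p_1\leq CDP^{(s+1)/2}+CG.
\]
Finally, $\abs{T_3}\leq C\norm F_\infty P^{1/2}G^{1/2}$. Since $P^2\leq P^{s+1}$, Young's inequality leads to
\begin{equation}\label{eq:Y}
Y'+\tfrac12D^2\leq C_1P^{s+1}+C\big(\norm F_\infty^2+PG\big).
\end{equation}

The term $C_1P^{s+1}$ is absorbed by the damping of the largest pressure. Indeed, Lemma~\ref{lem:max} implies
\[
(P^s)'+\frac{s\theta}2P^{s+1}\leq CP^{s-1}\big(1+\norm F_\infty^2\big).
\]
We fix $\Lambda:=2(C_1+2)/(s\theta)$ and set
\[
Z:=Y+\Lambda P^s.
\]
Adding the last two inequalities with these weights, and then applying \eqref{eq:Finfty} with a small $\varepsilon$, we arrive at
\[
Z'+\tfrac14D^2+2P^{s+1}\leq CP^{\lambda+1}+CP^sG.
\]
Because $\lambda<s$, we have $CP^{\lambda+1}\leq P^{s+1}+C$. Moreover, $Z\leq P^{s+1}+C+CG$ by \eqref{eq:equiv}, and $G\leq P^sG\leq CGZ$. Therefore
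\begin{equation}\label{eq:Z}
Z'+Z+\tfrac14D^2\leq C+CGZ.
\end{equation}
As $\int_0^TG\dx t\leq C$, Gronwall's lemma gives $Z\leq C$. The assertions now follow from \eqref{eq:equiv}, \eqref{eq:FxL2} and an integration of \eqref{eq:Z}.
\end{proof}

With the upper bound in hand, decay follows by the usual modification of the energy, cf.~\cite{SZ02} for a single fluid.

\begin{lemma}[Decay of the Energy and the Flux]\label{lem:decay}
There are $C,\alpha>0$, depending in addition on a positive lower bound for $\min_i\bar\rho_i$, such that
\[
e^{\alpha t}(E+G)(t)+\int_0^te^{\alpha\tau}\norm{\px F}_2^2\dx\tau\leq C,\qquad 0\leq t\leq T.
\]
\end{lemma}

\begin{proof}
Since $0\leq\rho_i\leq C$, each of the quantities $h_i$, $(p_i-\bar p_i)^2$ and $(p_i-\bar p_i)(\rho_i-\bar\rho_i)$ is comparable to $(\rho_i-\bar\rho_i)^2$. The function $\phi_i:=\int_0^x(\rho_i-\bar\rho_i)\dx y$ vanishes on $\partial I$ and satisfies $\pt\phi_i=-\rho_iu_i$. Hence, for some $c>0$,
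\begin{align*}
\ddt\int\rho_iu_i\phi_i\dx x&=\int\Big((\rho_iu_i^2-F_i)(\rho_i-\bar\rho_i)+J_i\phi_i-\rho_i^2u_i^2\Big)\dx x\\
&\geq c\norm{\rho_i-\bar\rho_i}_2^2-CG.
\end{align*}
The kinetic energy is at most $CG$. In view of \eqref{eq:energy}, for a small $\eta>0$ the functional $L:=E-\eta\sum_i\int\rho_iu_i\phi_i\dx x$ therefore satisfies
\[
\tfrac12E\leq L\leq2E,\qquad L'\leq-c(G+E),
\]
with a new constant $c>0$.

We now return to Lemma~\ref{lem:flux}. We have $Y\leq C(G+E)$ and $G\leq C(Y+E)$. Since $P$ and $G$ are bounded,
\[
\abs{T_1}\leq CDG\leq CDG^{1/2},\qquad\abs{T_2}\leq C(D+G^{1/2})G^{1/2},\qquad\abs{T_3}\leq C(G+E).
\]
Thus $Y'+\frac12D^2\leq C(G+E)$. For sufficiently small $\kappa,\alpha>0$, it follows that
\[
(L+\kappa Y)'+2\alpha(L+\kappa Y)+\frac\kappa2D^2\leq0.
\]
So $E+G\leq Ce^{-2\alpha t}$ and $\int_0^Te^{2\alpha t}D^2\dx t\leq C$. We conclude using \eqref{eq:FxL2}.
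\end{proof}

\section{Uniform Control of the Total Variation}\label{sec:BV}

The estimates obtained so far do not prevent a density from approaching zero as $t\to\infty$. This is ruled out by the following counterpart of the BV-estimate in \cite{DS20}. From now on, $C$ and $\alpha$ have the dependence stated in Theorem~\ref{thm:decay}, and $\alpha>0$ may decrease from line to line.

\begin{lemma}[Cancellation of the Pressure Gradients]\label{lem:BV}
The weighted total variation $V:=\sum_ic_i\norm{q_i}_1$ satisfies
\[
V'+\theta\sum_i\norm{\px p_i}_1\leq C\norm{\px F}_1.
\]
\end{lemma}

\begin{proof}
Let $\sigma_i:=\sign(q_i)$. By Lemma~A and \eqref{eq:flux},
\[
V'=-\sum_{i,j}c_iA_{ij}\int\sigma_i\,(\px p_j+\px F_j)\dx x.
\]
As $\px p_j=\gamma_jp_jq_j$, we have $\sigma_j\px p_j=\abs{\px p_j}$. We collect all the terms containing the same pressure gradient. The symmetry of $A$ and \eqref{eq:A1} give
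\[
\sum_ic_iA_{ij}\sigma_i\,\px p_j\geq\Big(c_jA_{jj}-\sum_{i\neq j}c_i\abs{A_{ij}}\Big)\abs{\px p_j}\geq\theta\abs{\px p_j}.
\]
It remains to sum over $j$.
\end{proof}

\begin{corollary}\label{cor:lower}
We have $\rho_i\geq C^{-1}$ and $V(t)\leq Ce^{-\alpha t}$. Moreover, $\int_0^T\norm{\px u}_\infty\dx t\leq C$.
\end{corollary}

\begin{proof}
After decreasing $\alpha$, Lemma~\ref{lem:decay} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:FL1}
\int_0^Te^{\alpha t}\norm{\px F}_2\dx t\leq C.
\end{equation}
Hence $V\leq C$ by Lemma~\ref{lem:BV}. At each time, $\rho_i$ takes the value $\bar\rho_i$ somewhere in $I$. Therefore $\abs{\log\rho_i-\log\bar\rho_i}\leq V/c_i$, which is the lower bound.

It follows that $\theta\sum_i\norm{\px p_i}_1\geq cV$ for some $c>0$. Thus $V'+cV\leq C\norm{\px F}_2$, and \eqref{eq:FL1} yields the exponential decay. The last claim follows from
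\[
\norm{\px u}_\infty\leq\norm{\px^2u}_1\leq C\big(V+\norm{\px F}_2\big).\qedhere
\]
\end{proof}

\begin{lemma}[Decay of the Density Gradients]\label{lem:H1}
There holds $\norm{q(t)}_2\leq C(1+\norm{q(0)}_2)e^{-\alpha t}$.
\end{lemma}

\begin{proof}
Let $W:=\sum_i\int\gamma_ip_iq_i^2\dx x$. By the two-sided bounds on the densities, $W$ is comparable to $\norm q_2^2$ and to $\norm{\px p}_2^2$. Lemma~A with $k=\gamma_i$ and \eqref{eq:flux} show that
\[
W'\leq C\norm{\px u}_\infty W-2\int\px p\cdot A(\px p+\px F)\dx x.
\]
Since $A$ is positive definite, $W'+cW\leq C\norm{\px u}_\infty W+C\norm{\px F}_2^2$ for some $c>0$. We apply Gronwall's lemma, using Corollary~\ref{cor:lower} and Lemma~\ref{lem:decay}.
\end{proof}

\section{Global Solutions and Relaxation to Equilibrium}\label{sec:global}

We begin with positive data, since general data will be approximated by them.

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
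Consider the positive strong solution of Lemma~\ref{lem:local} on its maximal interval of existence. By Lemma~\ref{lem:upper}, Corollary~\ref{cor:lower} and Lemma~\ref{lem:H1}, the quantity $\norm{\log\rho(t)}_{H^1}+\norm{u(t)}_{H^1}$ is bounded on this interval. Lemma~\ref{lem:local} thus extends the solution from any time by a fixed amount, so the solution is global. It is unique by Lemma~\ref{lem:unique}. The stated estimates are those of Lemmas~\ref{lem:upper}, \ref{lem:decay} and \ref{lem:H1} and of Corollary~\ref{cor:lower}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Uniqueness is Lemma~\ref{lem:unique}. For existence, we replace $\sqrt{\rho_{i,0}}$ by $\sqrt{\rho_{i,0}}+1/n$ and denote the resulting global positive solution by $(\rho^n,u^n)$. We fix $T>0$ and omit the superscript while deriving estimates.

Lemma~\ref{lem:upper} involves no lower bound on the densities, so it holds uniformly in $n$. In particular, $\norm F_2\leq C$ and
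\[
\norm{\px u}_\infty\leq C\big(1+\norm{\px F}_2\big).
\]
Let $S:=\sum_i\int\rho_iq_i^2\dx x=4\norm{\px r}_2^2$. By \eqref{eq:flux}, we have $\norm{\px^2u}_2\leq C(S^{1/2}+\norm{\px F}_2)$. Lemma~A with $k=1$ then gives
\begin{equation}\label{eq:S}
S'\leq C\norm{\px u}_\infty S+CS^{1/2}\norm{\px^2u}_2\leq C\big(1+\norm{\px F}_2^2\big)(1+S).
\end{equation}
Hence $r^n$ is bounded in $L^\infty(0,T;H^1)$, and $u^n$ is bounded in $L^\infty(0,T;H^1_0)\cap L^2(0,T;H^2)$. By \eqref{eq:r}, $\pt r^n$ is bounded in $L^\infty(0,T;L^2)$. The identity
\[
\pt(r_iu_i)=r_i\dot u_i+u_i\pt r_i-r_iu_i\px u_i
\]
shows that $\pt(r_i^nu_i^n)$ is bounded in $L^2(0,T;L^2)$.

Along a subsequence, $u^n\rightharpoonup u$ in $L^2(0,T;H^2)$. By the Arzel\`a--Ascoli theorem, we may also assume that $r_i^n\to r_i$ and $r_i^nu_i^n\to r_iu_i$ uniformly on $[0,T]\times\bar I$. Then $\rho_i^n$, $p_i^n$, $\rho_i^nu_i^n$ and $\rho_i^n(u_i^n)^2$ converge uniformly too. The limit is a strong solution with the prescribed data, and it inherits the time-independent bounds of Lemma~\ref{lem:upper}.
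\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BV}]
We approximate $\log\rho_0$ in $L^1(I)$ by smooth functions that are bounded in $BV(I)$. The corresponding solutions satisfy \eqref{eq:decay} with uniform constants. On bounded time intervals, $\pt\rho^n$ is thus bounded in $L^\infty(0,T;L^1)$. By Lemma~\ref{lem:upper} and the lower bound on the densities, $\pt u^n$ is bounded in $L^2(0,T;L^2)$. Along a subsequence, $\rho^n$ converges in $C([0,T];L^1)$ and $u^n$ converges uniformly, for every $T$. This suffices to pass to the limit in \eqref{eq:system}. The bounds \eqref{eq:decay} persist by lower semicontinuity.
\end{proof}

\section{Examples}\label{sec:examples}

Assumption \eqref{eq:A2} allows any choice of exponents in $[9/7,5/3]$. This interval contains the usual values $5/3$, $7/5$ and $4/3$ for monatomic, diatomic and polyatomic gases. Our results thus apply to any binary mixture of such gases, however strong the viscous coupling.

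For arbitrary $N$, assumption \eqref{eq:A1} holds whenever $A_{ij}\leq0$ for all $i\neq j$. Indeed, the solution of $Ac=(1,\dots,1)$ is the unique minimiser of $\frac12c\cdot Ac-\sum_ic_i$. Replacing each $c_i$ by $\abs{c_i}$ does not increase this function, so $c_i\geq0$. The equation then gives $c_i>0$ and $\theta=1$. An example is
\[
\nu_{ij}=d_i\delta_{ij}+b_ib_j,\qquad d_i>0,\quad b_i\geq0,
\]
for which $A_{ij}=-b_ib_j\big/\big(d_id_j(1+\sum_lb_l^2/d_l)\big)$ when $i\neq j$. Here each constituent has its own viscosity, and an additional viscosity of any size acts on the weighted velocity $\sum_jb_ju_j$.

\begin{remark}[A One-Sided Condition]\label{rem:onesided}
Theorem~\ref{thm:global} remains true if $\abs{A_{ij}}$ in \eqref{eq:A1} is replaced by $\max\{-A_{ij},0\}$. The proof of Lemma~\ref{lem:max} needs no more than this, because the pressures are non-negative. Lemma~\ref{lem:upper} is then unchanged. Together with \eqref{eq:S} and Lemma~A, it bounds $\norm{\log\rho}_{H^1}$ on bounded time intervals, so positive solutions are still global. This covers, for example, every $N$ when all entries of $A$ are non-negative. Our proof of Theorem~\ref{thm:decay} does use \eqref{eq:A1} in full.
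\end{remark}

\section{Conclusions}

We have shown that the one-dimensional multi-velocity model is globally well-posed for large data under \eqref{eq:A1} and \eqref{eq:A2}, and that positive solutions converge exponentially fast to the homogeneous state. For a binary mixture with a common adiabatic exponent, no condition on the viscosity matrix remains beyond symmetry and positive definiteness.

Three questions are not answered here. The first concerns exponents that violate \eqref{eq:A2}. That assumption enters only in Lemma~\ref{lem:upper}, where the bound on $T_2$ determines the power $s$, and we do not know whether it is necessary. The second concerns matrices for $N\geq3$ that fail the condition of Remark~\ref{rem:onesided}. For them the damping in Lemma~\ref{lem:max} is unavailable, and we can neither prove nor exclude blow-up. The third is the uniqueness of the discontinuous solutions of Corollary~\ref{cor:BV}.

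\section*{Appendix}

We record the standard properties of the continuity equation that were used above.

\begin{lemmaA}
Let $v\in L^\infty(0,T;H_0^1)\cap L^2(0,T;H^2)$ be a scalar velocity with flow $X$, and let $\log\rho_0\in H^1(I)$. The equation $\pt\rho+\px(\rho v)=0$ has exactly one solution in $L^\infty(0,T;H^1)$ with datum $\rho_0$. It is given by
\[
\log\rho(t,X(t,y))=\log\rho_0(y)-\int_0^t\px v(\tau,X(\tau,y))\dx\tau,
\]
and this function of $(t,y)$ belongs to $H^1(0,T;H^1)$. For $q:=\px\log\rho$ and $k\geq0$,
\begin{align*}
\ddt\int\abs q\dx x&=-\int\sign(q)\,\px^2v\dx x,\\
\ddt\int\rho^kq^2\dx x&=-(k+1)\int\rho^kq^2\px v\dx x-2\int\rho^kq\,\px^2v\dx x.
\end{align*}
\end{lemmaA}

\begin{proof}
Since $\px v\in L^2(0,T;C(\bar I))$ and $v$ vanishes on $\partial I$, each $X(t,\cdot)$ is an increasing $C^1$-diffeomorphism of $\bar I$. Its derivative is $\partial_yX=\exp\int_0^t\px v(\tau,X)\dx\tau$. The displayed formula defines a solution with the stated regularity. The difference $w$ of two solutions satisfies $\ddt\int w^2\dx x=-\int w^2\px v\dx x$, which gives uniqueness.

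Differentiating the formula in $y$, we see that $Q:=q(t,X)\,\partial_yX$ satisfies
\[
\pt Q=-\px^2v(t,X)\,\partial_yX.
\]
By a change of variables and the relation $\rho(t,X)\,\partial_yX=\rho_0$,
\[
\int\abs q\dx x=\int\abs Q\dx y,\qquad\int\rho^kq^2\dx x=\int\rho_0^k\,(\partial_yX)^{-k-1}Q^2\dx y.
\]
We differentiate these identities in time and change variables back.
\end{proof}

\end{document}
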